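\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\Area}{\operatorname{Area}}
\newcommand{\Cut}{\operatorname{Cut}}
\newcommand{\norm}[1]{\left\Vert #1\right\Vert}

\begin{document}

\begin{center}
{\Large\bf A short proof of Espinar's theorem on operators\\[1mm] with integrable potential}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Let $L=\Delta+V-aK$ be a nonpositive operator on a Riemannian surface $\Sigma$ of Gaussian curvature $K$, where $a>1/4$ and $V$ is a nonnegative constant plus a nonpositive integrable function. Espinar proved that the geodesic disks of $\Sigma$ satisfy a quadratic area bound, and that a complete $\Sigma$ is conformally a finitely punctured compact surface. The earlier proofs rest on the analysis of the cut locus by Fiala, Hartman and Shiohama--Tanaka. We give a proof from textbook facts, in which that analysis is replaced by one application of Fatou's lemma.
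\end{abstract}

\section{Introduction}

A two-sided surface $\Sigma$ of constant mean curvature in a three-manifold is stable when its Jacobi operator $\Delta+|A|^2+{\rm Ric}(N,N)$ is nonpositive. By the Gauss equation, this operator belongs to the family
$$L=\Delta+V-aK,$$
where $a>0$ is a constant and $V$ is a function. One is thus led to ask what the sign of such an operator says about an abstract surface.

The question goes back to Fischer-Colbrie and Schoen \cite{FCS}. Pogorelov \cite{P} tested the operator on functions of the distance to a point. His method was developed by Kawai \cite{K}, Colding--Minicozzi \cite{CM}, Castillon \cite{Ca}, Meeks--P\'erez--Ros \cite{MPR} and Espinar--Rosenberg \cite{ER}, for potentials $V\geq0$. Espinar \cite[Theorem 3.1]{E} allowed {\bf integrable potentials}, that is, $V=c+P$ with $c\geq0$ constant and $P\leq 0$ integrable. His theorem is the subject of this note.

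\begin{quote}
{\bf Theorem \ref{main}.} {\it Let $\Sigma$ be a Riemannian surface, with or without boundary, on which $L=\Delta+V-aK$ is nonpositive and has integrable potential, with $a>1/4$. Then $\Area D(p,s/2)\leq Cs^2$ for every interior geodesic disk $D(p,s)$, where $C$ depends only on $a$ and $\norm{P}_1$.

If $\Sigma$ is complete and has no boundary, then it is conformally a compact Riemann surface minus a finite set.}
\end{quote}

B\'erard and Castillon \cite{BC1,BC2} extended the result for complete surfaces, and theirs is the most direct earlier proof that we know. In \cite{E,BC1,BC2} the difficulty lies in one imported statement, Fiala's inequality
$$l'(t)\leq 2\pi\chi(D(t))-\int_{D(t)}K$$
for the length $l(t)$ of a geodesic circle of arbitrary radius. The function $l$ need not even be continuous. To state and integrate the inequality, one must know that almost every circle is piecewise smooth, how its corners move along the cut locus, and that $l$ is an absolutely continuous function minus a nondecreasing one. This is the work of Fiala \cite{F}, Hartman \cite{H} and Shiohama--Tanaka (see \cite[Chapter 4]{SST} and the account in \cite[Section 2.1]{BC1}). A further lemma \cite[Lemma 1.4]{Ca} then relates $\chi(D(t))$ to the topology of $\Sigma$.

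We use none of these results, and the function $l$ does not appear. We mollify the distance function and integrate the Gauss--Bonnet formula over the sublevel sets. A single error term is left. It is bounded above because the distance is semiconcave, and it tends to zero at each point off the cut locus. Fatou's lemma therefore discards it, whatever the structure of the cut locus. The topology is controlled by counting independent loops.

The resulting inequality, Lemma \ref{key}, is essentially known \cite[Lemma 2.3]{BC1}, and the test function to which we apply it is the one used in \cite{Ca,MPR,E}. Our contribution is the proof of that inequality. Its tools are classical: smoothing under a one-sided Hessian bound goes back to Greene and Wu \cite{GW}, and the Gauss--Bonnet formula is integrated over level sets, for other purposes, in \cite{Pe,S,X}.

Section \ref{prelim} fixes the notation and lists the standard facts we need. Section \ref{radial} proves the curvature inequality. Section \ref{integrable} deduces the theorem, and then the Distance Lemma and the finite index case. The Appendix contains the routine mollification.

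\section{Notation and standard facts}\label{prelim}

Let $(\Sigma,g)$ be a smooth connected Riemannian surface, possibly with boundary. Given $p\in\Sigma$, write $r=d(p,\cdot)$ and $D(s)=D(p,s)=\{r<s\}$. We call $D(s)$ an {\bf interior disk} if its closure is compact and misses $\partial\Sigma$. Compactness is automatic when $\Sigma$ is metrically complete. It is implicit in \cite{E}, where the test functions must have compact support, and without it the universal cover of the flat punctured plane would violate the area bound.

For $V\in C^\infty(\Sigma)$ and $a>0$, the operator $L=\Delta+V-aK$ is {\bf nonpositive} if
$$I(f):=\int_\Sigma\left(|\nabla f|^2-Vf^2+aKf^2\right)\geq0$$
for all smooth $f$ with compact support in the interior of $\Sigma$. By density, the same then holds for Lipschitz $f$.

Besides the theorems of Sard and Gauss--Bonnet and the coarea formula, we use three textbook facts.

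\begin{itemize}
\item[(A)] If $\Sigma$ is complete without boundary, the cut locus $\Cut(p)$ is closed and has measure zero. Off $\Cut(p)\cup\{p\}$ the function $r$ is smooth and $|\nabla r|=1$, so $\nabla^2r(\nabla r,\nabla r)=0$. The minimizing geodesic from $p$ to a point outside $\Cut(p)$ avoids $\Cut(p)$. See \cite[Chapter III]{Ch}.
\item[(B)] A connected surface without boundary with $\dim H_1(\Sigma;\mathbb Z_2)<\infty$ is homeomorphic to a closed surface minus a finite set. This is part of the classification of surfaces \cite{R}.
\item[(C)] A Riemannian surface homeomorphic to an open annulus is conformal to a flat cylinder $(T_0,T_1)\times\mathbb S^1$ with $-\infty\leq T_0<T_1\leq\infty$. See \cite[Section IV.6]{FK}.
\end{itemize}

Orientability plays no role below. If $\Sigma$ is not orientable, ``Riemann surface'' should be read as ``surface with a conformal structure''.

The next lemma records what ordinary mollification does to $r$. It is proved in the Appendix.

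\begin{lemma}\label{smooth}
Let $\Sigma$ be complete without boundary, and let $R>0$. There are continuous functions $h_j:\Sigma\to[0,\infty)$, smooth on $D(R)\setminus\{p\}$ and equal to $r$ on a fixed neighborhood of $p$, such that:
\begin{itemize}
\item[(i)] $h_j\to r$ uniformly on $\Sigma$, and in $C^2$ on compact sets missing $\Cut(p)\cup\{p\}$;
\item[(ii)] $|\nabla h_j|\leq C$ and $\nabla^2h_j\leq (C/r)\,g$ on $D(R)\setminus\{p\}$, with $C$ independent of $j$.
\end{itemize}
\end{lemma}

\section{A curvature inequality for radial functions}\label{radial}

\begin{lemma}\label{key}
Let $D(s)$ be an interior disk, and let $F\in C^2([0,\infty))$ be nonincreasing and zero on $[s,\infty)$. Suppose that $D(\rho)$, where $0<\rho<s$, contains $m\geq0$ loops that are independent in $H_1(\Sigma;\mathbb Z_2)$. Then
\begin{equation}\label{eq:key}
\int_{\Sigma}K\,F(r)+\int_\Sigma F''(r)\leq 2\pi\bigl(2F(0)-mF(\rho)\bigr).
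\end{equation}
\end{lemma}

\begin{proof}
We may assume that $\Sigma$ is complete without boundary. Indeed, we can remove $\partial\Sigma$ and use a cutoff to glue $g$ to a complete metric outside a neighborhood of $\overline{D(s)}$, which changes neither side of \eqref{eq:key}.

Take $h=h_j$ from Lemma \ref{smooth} with $R=s+1$, and with $j$ so large that $\delta=\delta_j:=\sup|h_j-r|<1$. For $t>0$, let $U_t$ be the component of $\{h\leq t\}$ that contains $p$. Geodesic disks are connected, so
\begin{equation}\label{eq:between}
D(t-\delta)\subset U_t\subset\{r\leq t+\delta\}.
\end{equation}
Where $\nabla h\neq0$, let $N=\nabla h/|\nabla h|$ and let $T$ be a unit vector orthogonal to $N$.

\medskip\noindent{\it Step 1: Gauss--Bonnet.}
Almost every $t\in(0,s)$ is a regular value of $h$. For such $t$, the set $U_t$ is a compact connected smooth surface, so $\chi(U_t)\leq2-\dim H_1(U_t;\mathbb Z_2)$. If $t\geq\rho+\delta$, then $U_t$ contains the $m$ loops, and they are independent in $U_t$ because they are independent in $\Sigma$. The geodesic curvature of $\partial U_t$ is $\nabla^2h(T,T)/|\nabla h|$. Hence
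$$\int_{U_t}K+\int_{\partial U_t}\frac{\nabla^2h(T,T)}{|\nabla h|}=2\pi\chi(U_t)\leq2\pi\bigl(2-m\,{\bf 1}_{\{t\geq\rho+\delta\}}\bigr).$$
Here $\partial U_t=E\cap\{h=t\}$, where
$$E=E_j:=\{x:\ 0<h(x)<s,\ \nabla h(x)\neq0,\ x\in U_{h(x)}\}.$$
This is a Borel set, since $x\in U_{h(x)}$ exactly when $x\in U_q$ for all rational $q>h(x)$.

Multiply the inequality by $w(t):=-F'(t)\geq0$ and integrate in $t$. By the coarea formula,
$$\int_0^s w(t)\int_{U_t}K\,dt+\int_E w(h)\,\nabla^2h(T,T)\leq2\pi\bigl(2F(0)-mF(\rho+\delta)\bigr).$$
The divergence theorem for the field $F'(h)\nabla h$ gives $\int_\Sigma F''(h)|\nabla h|^2=\int_\Sigma w(h)\Delta h$. The point $p$ is harmless in both formulas, since near it $|\nabla h|=1$ and $|\nabla^2h|=O(1/r)$. Adding them, we obtain
\begin{equation}\label{eq:error}
\int_0^s w(t)\int_{U_t}K\,dt+\int_\Sigma F''(h)|\nabla h|^2\leq2\pi\bigl(2F(0)-mF(\rho+\delta)\bigr)+\int_\Sigma e_j,
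\end{equation}
where
$$e_j:=w(h)\bigl(\Delta h-{\bf 1}_E\,\nabla^2h(T,T)\bigr)$$
vanishes outside $D(s+1)$.

\medskip\noindent{\it Step 2: Fatou.}
Let $j\to\infty$. By \eqref{eq:between}, the first term of \eqref{eq:error} tends to $\int_0^sw(t)\int_{D(t)}K\,dt=\int_\Sigma KF(r)$. By (A), Lemma \ref{smooth} and dominated convergence, the second tends to $\int_\Sigma F''(r)$. It remains to prove that $\limsup\int_\Sigma e_j\leq0$.

We have $e_j=w(h)\nabla^2h(N,N)$ on $E$, and $e_j=w(h)\Delta h$ off $E$. In both cases Lemma \ref{smooth}(ii) gives $e_j\leq C'/r$. This bound is independent of $j$ and integrable on $D(s+1)$.

Now fix $x\notin\Cut(p)\cup\{p\}$. If $r(x)\geq s$, then $w(h_j(x))\to0$ while $\nabla^2h_j(x)$ stays bounded, so $e_j(x)\to0$. If $r(x)<s$, let $\gamma$ be the unit speed minimizing geodesic from $p$ to $x$. It avoids $\Cut(p)$, and $h_j=r$ near $p$, so $(h_j\circ\gamma)'\to1$ uniformly. Thus, for large $j$, the function $h_j$ has positive derivative along $\gamma$, which shows that $x\in E_j$. Therefore
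$$e_j(x)\longrightarrow w(r(x))\,\nabla^2r(\nabla r,\nabla r)=0.$$
So $e_j\to0$ almost everywhere. Fatou's lemma, applied to $C'/r-e_j\geq 0$ on $D(s+1)$, gives $\limsup\int_\Sigma e_j\leq0$.
\end{proof}

\section{Operators with integrable potential}\label{integrable}

\begin{definition}[\cite{E}]
The operator $L=\Delta+V-aK$ has {\bf integrable potential} if $V=c+P$, where $c\geq0$ is a constant, $P\leq0$ and $\norm{P}_1=\int_\Sigma|P|<\infty$.
\end{definition}

\begin{theorem}[Espinar]\label{main}
Let $\Sigma$ be a Riemannian surface, with or without boundary, on which $L=\Delta+V-aK$ is nonpositive and has integrable potential, with $a>1/4$. Then $\Area D(p,s/2)\leq Cs^2$ for every interior geodesic disk $D(p,s)$, where $C$ depends only on $a$ and $\norm{P}_1$.

If $\Sigma$ is complete and has no boundary, then it is conformally a compact Riemann surface minus a finite set.
\end{theorem}

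\begin{proof}
As $a>1/4$, we can fix $b\geq2$ with $\lambda:=a(4-2/b)-1>0$. Set
$$f_s=(1-r/s)_+^b,\qquad F(t)=(1-t/s)_+^{2b}.$$
Then $F(r)=f_s^2$, and $F''(r)=(4-2/b)|\nabla f_s|^2$ almost everywhere. For $m$ and $\rho$ as in Lemma \ref{key}, inserting \eqref{eq:key} into $I(f_s)\geq0$ gives
\begin{equation}\label{eq:master}
\lambda\int_\Sigma|\nabla f_s|^2+c\int_\Sigma f_s^2+2\pi a\,m\,(1-\rho/s)^{2b}\leq\Lambda:=4\pi a+\norm{P}_1.
\end{equation}
Each term on the left is nonnegative, hence at most $\Lambda$. All three conclusions follow from this.

\medskip\noindent{\it Area.}
Take $m=0$. Almost everywhere on $D(s/2)$ we have $|\nabla f_s|^2\geq 4^{1-b}b^2/s^2$. Hence
$$\Area D(s/2)\leq\frac{4^{b-1}\Lambda}{\lambda b^2}\,s^2.$$

\noindent{\it Topology.}
From now on $\Sigma$ is complete without boundary, so every disk is interior. Any $m$ independent loops lie in some $D(\rho)$, and letting $s\to\infty$ in \eqref{eq:master} gives $2\pi a\,m\leq\Lambda$. Thus $H_1(\Sigma;\mathbb Z_2)$ has finite dimension. By (B), $\Sigma$ is homeomorphic to a closed surface minus a finite set.

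\medskip\noindent{\it Conformal type.}
By (C), a punctured disk around one of the missing points is conformal to a cylinder $(T_0,T_1)\times\mathbb S^1$. Choose its coordinates $(t,\theta)$ so that $t\to T_1$ at the puncture. Suppose that $T_1<\infty$, and let $\tau\in(T_0,T_1)$. For large $s$ we have $f_s\geq1/2$ on the circle $\{t=\tau\}$. Since $f_s$ has compact support, it vanishes for $t$ near $T_1$. The conformal invariance of the Dirichlet integral and the Cauchy--Schwarz inequality give
$$\frac{\Lambda}{\lambda}\geq\int_\Sigma|\nabla f_s|^2\geq\int_0^{2\pi}\!\!\int_\tau^{T_1}(\partial_tf_s)^2\,dt\,d\theta\geq\frac{\pi}{2(T_1-\tau)}.$$
This is false for $\tau$ close to $T_1$. So $T_1=\infty$, and the coordinate $z=e^{-t-i\theta}$ extends the conformal structure across the puncture.
\end{proof}

\begin{remark}
If $\Sigma$ is complete, noncompact and without boundary, every $U_t$ has nonempty boundary, so $2F(0)$ improves to $F(0)$ in \eqref{eq:key}. Keep the term $\int Vf_s^2$, take $m=\dim H_1(\Sigma;\mathbb Z_2)$ and let $s\to\infty$. This yields the inequality $\int_\Sigma V\leq2\pi a\,\chi(\Sigma)$ of \cite{BC1}.
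\end{remark}

We close with two known consequences. The first is the Distance Lemma (compare \cite[Theorems 3.2 and 3.3]{E} and \cite[Theorem 3.2]{BC2}), for which the same test function serves for every $a>0$.

\begin{corollary}
Let $L$ be nonpositive with integrable potential and $c>0$. Assume either that $a>1/4$, or that there are constants $B$ and $k$ with $\Area D(p,s)\leq Bs^k$ for all interior disks of large radius. Then $\Area D(p,s/2)$ is uniformly bounded over the interior disks $D(p,s)$ of large radius. In particular:
\begin{itemize}
\item if $\Sigma$ is complete without boundary, it has finite area;
\item if $\Sigma$ is metrically complete with $\partial\Sigma\neq\emptyset$, and the area of interior disks tends to infinity with the radius, uniformly in the center, then $d(\cdot,\partial\Sigma)$ is bounded.
\end{itemize}
\end{corollary}

\begin{proof}
If $a>1/4$, then \eqref{eq:master} gives $c\,4^{-b}\Area D(s/2)\leq\Lambda$. Otherwise take $b\geq\max\{2,k/2\}$ and $m=0$. Inequality \eqref{eq:master} still holds, now with $-1\leq\lambda<0$. According as $(1-r/s)^2\geq2b^2/(cs^2)$ or not, $|\nabla f_s|^2$ is at most $\frac c2f_s^2$ or at most $C(b,c)\,s^{-2b}$ on $D(s)$. Hence
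$$\tfrac c2\,4^{-b}\Area D(s/2)\leq\Lambda+C(b,c)\,s^{-2b}\Area D(s),$$
and the right side is bounded for large $s$.
\end{proof}

The second is \cite[Corollary 3.1]{E}. We reduce it to the nonpositive case as in \cite[Proposition 3.3]{BC2}.

\begin{corollary}
Let $\Sigma$ be complete without boundary, and let $L$ have integrable potential, with $a>1/4$. If $-L$ has finite index, then $\Sigma$ is conformally a compact Riemann surface minus a finite set.
\end{corollary}

\begin{proof}
We have $I\geq0$ on functions supported outside some compact set $Z$, since otherwise there would be infinitely many functions with disjoint supports and $I<0$. Choose smooth $\eta_1,\eta_2$ with $\eta_1^2+\eta_2^2=1$, such that $\eta_1$ has compact support and $\eta_2=0$ near $Z$. Then
$$I(f)=I(\eta_1f)+I(\eta_2f)-\int_\Sigma\bigl(|\nabla\eta_1|^2+|\nabla\eta_2|^2\bigr)f^2\geq-\int_\Sigma Wf^2$$
for a fixed smooth $W\geq0$ with compact support. Apply Theorem \ref{main} with $P-W$ in place of $P$.
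\end{proof}

\section{Appendix}

\begin{proof}[Proof of Lemma \ref{smooth}]
We first recall why $r$ is semiconcave away from $p$, using Calabi's support functions \cite{C}. Let $x$ range over a small closed coordinate disk that misses $p$. Fix $\varepsilon>0$ smaller than both $r$ and the injectivity radius on this disk. Let $z$ be the point at distance $\varepsilon$ from $x$ on a minimizing geodesic from $x$ to $p$. Then $r\leq r(z)+d(z,\cdot)$, with equality at $x$. The right side is smooth near $x$, and by compactness its second derivatives at $x$ are bounded independently of $x$. So, for large $C_0$, the function $r-C_0|x|^2$ is touched from above at each point by a smooth function with negative definite coordinate Hessian. It is therefore concave.

Mollification in the chart preserves this concavity and the Lipschitz bound. Thus the mollifications of $r$ have uniformly bounded gradients, and Hessians uniformly bounded above. This holds for the covariant Hessians too, as they differ from the coordinate ones by first order terms. The mollifications converge to $r$ locally uniformly, and locally in $C^2$ where $r$ is smooth.

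Cover the compact set $\Cut(p)\cap\overline{D(R)}$ by the interiors of finitely many such disks. Choose smooth functions $\varphi_1,\dots,\varphi_n\geq0$, supported in these interiors, whose sum is $1$ near that set. Let $r_{ij}$ be the mollification of $r$ at scale $1/j$ in the $i$-th chart, and for large $j$ put
$$h_j=\Bigl(1-\sum_i\varphi_i\Bigr)r+\sum_i\varphi_i\,r_{ij}.$$
Then $h_j=r$ near $p$, property (i) holds, and $h_j\geq0$ for large $j$. The first summand does not depend on $j$ and is smooth on $\overline{D(R)}\setminus\{p\}$, with bounded gradient and Hessian $O(1/r)$. The other summands have uniformly bounded gradients, and $\nabla^2(\varphi_ir_{ij})$ equals $\varphi_i\nabla^2r_{ij}$ plus uniformly bounded terms. This proves (ii).
\end{proof}

\end{document}
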